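\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\LL}{{\mathscr L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Non-flat $\CD(0,N)$ tori]
{Non-flat tori with nonnegative Ricci curvature in the sense of Lott, Sturm and Villani}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
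For every $n\ge2$ and every $N>n$ we construct distances on the $n$-torus which satisfy the
condition $\CD(0,N)$ with the Lebesgue measure and are not locally isometric to any normed space.
Thus the rigidity in Bochner's theorem, which holds in $\RCD(0,N)$ spaces with first Betti number
$\lfloor N\rfloor$, fails in $\CD(0,N)$ spaces for every non-integer $N>2$.
\end{abstract}

\maketitle

\section{Introduction}

One of the oldest links between curvature and topology is Bochner's theorem \cite{B1946}. A closed
$n$-dimensional Riemannian manifold with nonnegative Ricci curvature has first Betti number
$b_1\le n$, and equality holds only for flat tori. In particular, every metric of nonnegative Ricci
curvature on a torus is flat. In this paper we ask whether this rigidity is shared by the synthetic
condition $\CD(0,N)$, which Lott and Villani \cite{LV2009} and Sturm \cite{S2006} defined by the
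convexity of entropy along optimal transport.

The answer is positive for $\RCD(0,N)$ spaces, that is, when the Sobolev space is assumed in
addition to be Hilbert. In that class Gigli and Rigoni \cite{GR2018} characterized flat tori by the
existence of $N$ independent harmonic forms. Mondello, Mondino and Perales \cite{MMP2022} bounded
the revised first Betti number by $\lfloor N\rfloor$ and studied the case of equality. By a theorem
of Santos-Rodr\'iguez and Zamora \cite[Theorem~7]{SZ2023}, a compact $\RCD(0,N)$ space whose
fundamental group contains $\lfloor N\rfloor$ independent elements of infinite order is finitely
covered by a flat torus. Notice that here $N$ need not be an integer.

Without the Hilbertian assumption the list of models has to be enlarged, because the quotient of
any $n$-dimensional normed space by a lattice satisfies $\CD(0,n)$, see \cite{O2009,V2009}. We call
such a quotient a \emph{flat normed torus}. For smooth Finsler manifolds Ohta \cite{O2015} proved a
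measure-preserving splitting theorem and, in the Berwald case, a Betti number estimate. For general
$\CD$ spaces Ketterer and Rajala \cite[Questions~1.4 and~1.5]{KR2015} asked what remains of the
maximal diameter and splitting theorems. The corresponding problem for Bochner's theorem is whether
a compact $\CD(0,N)$ space with $b_1=\lfloor N\rfloor$ has to be a flat normed torus, at least up
to a finite cover.

We show that the answer is negative for every non-integer $N>2$. On $\R^n/\Z^n$, with coordinates
$(t,x,y)\in\R\times\R\times\R^{n-2}$, consider the Lebesgue measure and the length element
\begin{equation}\label{eq:element}
 ds^2=\max\bigl\{|dt|,\ |dx|+(1-c(t))|dt|\bigr\}^2+|dy|^2,
\end{equation}
where $c$ is a smooth periodic function with values in $[\frac12,\frac9{16}]$. Our main result,
Theorem~\ref{thm:main}, states that this space satisfies $\CD(0,N)$ whenever $N>n$ and
\begin{equation}\label{eq:small}
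 \sup|c'|\le\frac{N-n}{128\,(N-n+1)}.
\end{equation}
For $n=2$ the unit ball of \eqref{eq:element} is the hexagon with vertices $(0,\pm1)$ and
$(\pm1,\pm c(t))$. Its affine shape changes with $c(t)$, in every dimension, so the space is not
flat unless $c$ is constant. The case of an integer $N$ and $b_1=N$ is not reached by these
examples, and we leave it open, see Question~\ref{q:integer}.

The idea of the proof is the following. Every curve in the cone $|dx|\le c(t)|dt|$, $dy=0$, is a
geodesic. Mass which travels along the two opposite edges of this cone is forced to follow the
oscillations of $c$ in opposite ways, and somewhere in between one has to pass from one behaviour to
the other. This creates an error in the convexity of the entropy which is linear in the gradient of
the displacement, whereas the surplus $N-n$ yields a gain which is only quadratic in it. However,
$x$ runs over a circle of length one, so a displacement which goes from one edge to the other must
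be steep somewhere. We place the transition where it is steep, and there the gain prevails. The
length of the circle is essential: we prove in Theorem~\ref{thm:cover} that suitable finite covers
of our tori, as well as the universal cover, do not even satisfy $\CD(0,\infty)$.

The closest earlier work is that of Rajala \cite{R2016}, who disproved the local-to-global property
of $\CD(K,N)$ by choosing carefully among the geodesics of a polyhedral norm and absorbing the
errors in the dimension parameter, and that of Magnabosco \cite{M2022}, who developed this approach
to construct highly branching $\CD$ spaces. We follow the same general strategy, including the
selection of a monotone plan by a secondary minimization, a device which comes from the $L^1$ theory
of optimal transport \cite{AP2003}. Their examples are subsets of a normed plane. Here the space is
a closed manifold with a varying norm, and the new ingredient is the choice of the transition in
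Proposition~\ref{prop:circle}.

\section{Hexagonal metrics on the torus}\label{sec:metric}

We begin by recalling the curvature conditions. Let $(X,d)$ be a complete and separable geodesic
space with a locally finite Borel measure $m$. Geodesics are minimizing, have constant speed and are
parametrized by $\theta\in[0,1]$. Every geodesic $(\mu_\theta)$ of the quadratic Wasserstein space
is the family of time marginals of an \emph{optimal geodesic plan}, that is, of a probability
measure on the geodesics of $X$ whose endpoints are optimally coupled for the cost $d^2$.

\begin{definition}[\cite{S2006}]
The space $(X,d,m)$ satisfies $\CD(0,N)$ if any two absolutely continuous probability measures with
finite second moments are joined by a Wasserstein geodesic $\mu_\theta=\rho_\theta m$ such that
\[
 \int\rho_\theta^{1-1/N'}\,dm\ge(1-\theta)\int\rho_0^{1-1/N'}\,dm+\theta\int\rho_1^{1-1/N'}\,dm
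\]
for all $\theta\in[0,1]$ and $N'\ge N$. It satisfies $\CD(0,\infty)$ if the same holds with
$-\int\rho\log\rho\,dm$ in place of $\int\rho^{1-1/N'}\,dm$.
\end{definition}

In a $\CD(0,N)$ space the ratio $m(B(p,r))/r^N$ is nonincreasing in $r$, by the Bishop--Gromov
inequality \cite{S2006}.

Throughout the paper $n\ge2$, and $c\colon\R\to[\frac12,\frac9{16}]$ is smooth and $1$-periodic. We
write $C(t)=\int_0^tc(s)\,ds$. Points of $\R^n$ are denoted by $p=(t,x,y)$, the last variable being
absent when $n=2$. Given a pair $(p_0,p_1)$ and a function $f$, we write
$\Delta f=f(p_1)-f(p_0)$, and in particular $\Delta C=C(t_1)-C(t_0)$. We set
\[
 f_0=t,\qquad f_+=t-C(t)+x,\qquad f_-=t-C(t)-x.
\]
Since both $C$ and $t-C$ are increasing,
\begin{equation}\label{eq:delta}
 \delta(p_0,p_1):=\max_{j\in\{0,+,-\}}|\Delta f_j|
 =\max\bigl\{|\Delta t|,\ |\Delta x|+|\Delta t|-|\Delta C|\bigr\}.
\end{equation}
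The formula
\[
 \tilde d(p_0,p_1)=\bigl(\delta(p_0,p_1)^2+|\Delta y|^2\bigr)^{1/2}
\]
defines a $\Z^n$-invariant distance on $\R^n$. It is bi-Lipschitz equivalent to the Euclidean one,
because $\max\{|\Delta t|,|\Delta x|\}\le\delta\le|\Delta t|+|\Delta x|$.

\begin{definition}
The \emph{hexagonal torus} determined by $c$ is $X=\R^n/\Z^n$ with the quotient distance $d$ of
$\tilde d$ and the Lebesgue measure $m$. The projection is denoted by $\pr\colon\R^n\to X$.
\end{definition}

We say that $f_j$ is \emph{active} for a pair if $|\Delta f_j|=\delta$. Put $\xi_0=x$ and
$\xi_\pm=t$. Then $(f_j,y,\xi_j)$ is a smooth system of coordinates on $\R^n$ which preserves
$\LL^n$. From \eqref{eq:delta} one reads that
\begin{equation}\label{eq:active}
\begin{aligned}
 f_0\text{ is active}&\iff|\Delta x|\le|\Delta C|,\\
 f_\pm\text{ is active}&\iff\Delta t\text{ lies in the closed interval between $0$ and $\Delta f_\pm$}.
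\end{aligned}
\end{equation}
We call a pair \emph{rigid} if more than one function is active. This happens exactly when
$\Delta\eta=0$ for one of the functions
\begin{equation}\label{eq:rigid}
 \eta=t,\qquad\eta=x-C(t),\qquad\eta=x+C(t).
\end{equation}
Let $u=x$ in the first case and $u=t$ in the other two. The coordinates $(\eta,u,y)$ also preserve
$\LL^n$, and $\delta=|\Delta u|$ whenever $\Delta\eta=0$.

Next we single out the geodesics that will be used. Given $t_0\ne t_1$, let
$t_\theta=t_0+\theta\Delta t$ and
\begin{equation}\label{eq:phi}
 \phi(\theta)=C(t_\theta)-C(t_0)-\theta\Delta C,\qquad
 \kappa(\theta)=\frac{c(t_\theta)\Delta t}{\Delta C}-1.
\end{equation}
The bounds on $c$ give
\begin{equation}\label{eq:phibounds}
 \phi(0)=\phi(1)=0,\qquad\phi'=\kappa\,\Delta C,\qquad|\kappa|\le\tfrac18,\qquad
 |\phi''|\le4\,(\Delta C)^2\sup|c'|.
\end{equation}

\begin{definition}\label{def:standard}
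A \emph{standard curve} from $p_0$ to $p_1$ is defined as follows.
\begin{enumerate}[(i)]
\item If $f_\pm$ is active, it is the affine segment in the coordinates $(f_\pm,y,t)$.
\item If $f_0$ is active and $\Delta t\ne0$, it is a curve along which $t$ and $y$ are affine and
\[
 x_\theta=x_0+\theta\Delta x+\chi\,\phi(\theta).
\]
Here $\chi\in[-1,1]$ is a free parameter, subject only to the condition that $\chi=\sign z$ if the
ratio $z=\Delta x/\Delta C$ satisfies $|z|\ge\frac12$.
\end{enumerate}
\end{definition}

For a rigid pair, all the rules that apply give the same curve, namely the affine segment in the
coordinates $(\eta,u,y)$.

\begin{lemma}\label{lem:standard}
Let $\gamma$ be a standard curve from $p_0$ to $p_1$ and let $0\le\theta<\theta'\le1$. Then the
pairs $(\gamma_\theta,\gamma_{\theta'})$ and $(p_0,p_1)$ have the same active functions, these
functions are affine along $\gamma$, and
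$\delta(\gamma_\theta,\gamma_{\theta'})=(\theta'-\theta)\,\delta(p_0,p_1)$. In particular $\gamma$
is a geodesic of $\tilde d$.
\end{lemma}

\begin{proof}
Every active function is affine along $\gamma$ by construction, so only the first claim needs a
proof. For rigid pairs it is clear. If $f_\pm$ is the only active function, then $\Delta t$ lies
strictly between $0$ and $\Delta f_\pm$, and this property passes to every subsegment.

If $f_0$ is the only active function, then $|z|<1$, and
\[
 \frac{d}{d\theta}x_\theta=(z+\chi\kappa)\Delta C,\qquad
 \frac{d}{d\theta}C(t_\theta)=(1+\kappa)\Delta C.
\]
For $|z|\le\frac12$ we have $|z+\chi\kappa|\le\frac58<1+\kappa$, while for $\frac12\le|z|<1$ we have
$|z+\chi\kappa|=|z|+\kappa<1+\kappa$. Hence the strict inequality $|\Delta x|<|\Delta C|$ holds on
every subsegment.
\end{proof}

It follows that $\tilde d$ and $d$ are geodesic distances, with length element \eqref{eq:element}.
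We now check that they are not flat.

\begin{proposition}\label{prop:nonflat}
The tangent cones of a hexagonal torus at two points are isometric only if $c$ takes the same value
at these points. If $c$ is not constant, then no covering space of $X$ is a flat normed torus, and
$(X,d,m)$ does not satisfy $\CD(0,n)$.
\end{proposition}

\begin{proof}
By \eqref{eq:delta} the tangent cone at a point is $\R^n$ with the norm \eqref{eq:element}, where
$c$ is frozen at its value at that point. This is the $\ell^2$-sum of $\R^{n-2}$ and a plane whose
unit ball is a hexagon of area $2+2c$. The polar hexagon has vertices $(\pm1,0)$ and
$(\pm(1-c),\pm1)$, and area $4-2c$. So the product of the volumes of the unit ball and of its polar
is a dimensional constant times $(1+c)(2-c)$, which is strictly decreasing for $c\ge\frac12$. The
volume product is invariant under linear maps, and hence under isometries by the Mazur--Ulam
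theorem. This proves the first claim. The second follows, since all tangent cones of a flat normed
torus are isometric.

For the last claim take $p=(t,x,y)$, where $t$ is a boundary point of the set $\{c=\min c\}$. Let
$V_n(r)=m(B(p,r))$ for $r<\frac12$. In dimension two \eqref{eq:delta} gives
\[
 V_2(r)=2r^2+2\int_0^r\bigl(C(t+s)-C(t-s)\bigr)\,ds>(2+2c(t))\,r^2,
\]
and $V_2(r)/r^2\to2+2c(t)$ as $r\downarrow0$. In higher dimensions
$V_n(r)=\int_{|y|<r}V_2(\sqrt{r^2-|y|^2})\,dy$. In all cases $V_n(r)/r^n$ is strictly larger than
its limit at $r=0$, which violates the Bishop--Gromov inequality with exponent $n$.
\end{proof}

\section{Concavity of Jacobians}\label{sec:jacobian}

It is convenient to have a name for the pointwise form of the curvature-dimension inequality.

\begin{definition}
Let $\sigma$ be a Borel measure on a standard Borel space $\Omega$, let $e_\theta\colon\Omega\to\R^k$,
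$\theta\in[0,1]$, be Borel maps and let $a\ge1$. We call the family $(e_\theta)$
\emph{$a$-concave for $\sigma$} if each $(e_\theta)_\#\sigma$ has a locally integrable density
$\rho_\theta$ with respect to $\LL^k$ and, whenever $0\le\alpha<\theta<\beta\le1$,
\begin{equation}\label{eq:concave}
 \rho_\theta(e_\theta)^{-1/a}\ge
 \frac{\beta-\theta}{\beta-\alpha}\,\rho_\alpha(e_\alpha)^{-1/a}
 +\frac{\theta-\alpha}{\beta-\alpha}\,\rho_\beta(e_\beta)^{-1/a}
 \qquad\sigma\text{-a.e.}
\end{equation}
\end{definition}

An $a$-concave family is $a'$-concave for every $a'\ge a$. A set $G\subset\R^k\times\R^k$ is
\emph{cyclically monotone} for a cost if no permutation of the second points of finitely many of its
pairs decreases their total cost. When no cost is specified we mean $|b_0-b_1|^2$. For $k=1$ this
is the same as being \emph{monotone}, that is, $(b_0-b_0')(b_1-b_1')\ge0$ for any two pairs in $G$.
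We will use the following form of McCann's convexity principle.

\begin{theorem}[\cite{M1997}]\label{thm:McCann}
Let $\sigma$ be a finite measure on $\R^k\times\R^k$ with absolutely continuous marginals,
concentrated on a bounded cyclically monotone set. Then the family
$e_\theta(b_0,b_1)=(1-\theta)b_0+\theta b_1$ is $k$-concave for $\sigma$, and each $e_\theta$,
$\theta\in[0,1]$, is injective on a Borel set of full $\sigma$-measure.
\end{theorem}

Our interpolations will be triangular, and for these the exponents add.

\begin{lemma}\label{lem:triangular}
Let $\sigma$ be a finite measure on $\Omega$ and let $w$ be a Borel map from $\Omega$ to a Euclidean
space. Disintegrate $\sigma=\int\sigma_w\,d\bar\sigma(w)$, where $\bar\sigma=w_\#\sigma$. Suppose that
\[
 e_\theta=(b_\theta\circ w,\zeta_\theta)\colon\Omega\to\R^k\times\R^l,
\]
where each $b_\theta$ is injective on a Borel set of full $\bar\sigma$-measure.
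\begin{enumerate}[(i)]
\item If $(e_\theta)_\#\sigma$ is absolutely continuous, then so is $(\zeta_\theta)_\#\sigma_w$ for
$\bar\sigma$-a.e.\ $w$.
\item If $(b_\theta)$ is $a$-concave for $\bar\sigma$ and $(\zeta_\theta)$ is $a'$-concave for
$\sigma_w$ for $\bar\sigma$-a.e.\ $w$, then $(e_\theta)$ is $(a+a')$-concave for $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the injectivity of $b_\theta$, the measures $(\zeta_\theta)_\#\sigma_w$ are the conditional
measures of $(e_\theta)_\#\sigma$ with respect to the projection onto $\R^k$. This gives (i). In
the situation of (ii) it shows that $(e_\theta)_\#\sigma$ has a density, whose value at $e_\theta$ is
$\sigma$-a.e.\ the product of the densities of $(b_\theta)_\#\bar\sigma$ at $b_\theta(w)$ and of
$(\zeta_\theta)_\#\sigma_w$ at $\zeta_\theta$. We conclude because
$(A,B)\mapsto A^{a/(a+a')}B^{a'/(a+a')}$ is concave and increasing in each variable.
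\end{proof}

We come to the main point, the choice of the parameter $\chi$ in Definition~\ref{def:standard}. Fix
$t_0\ne t_1$ and let $\phi$ be as in \eqref{eq:phi}. Let $G\subset\R^2$ be a nonempty monotone Borel
set, invariant under the translations by $\Z(1,1)$, such that $|x_1-x_0|\le|\Delta C|$ on $G$.
Following Minty \cite{M1962} we parametrize $G$ by $r=(x_0+x_1)/2$. Monotonicity says precisely that
$x_1-x_0$ is a $2$-Lipschitz function of $r$ on $G$. Hence
\begin{equation}\label{eq:D}
 D(r)=\min\Bigl\{|\Delta C|,\ \inf_{(x_0,x_1)\in G}\bigl(x_1-x_0+|2r-x_0-x_1|\bigr)\Bigr\}
\end{equation}
is a $2$-Lipschitz and $1$-periodic extension of $x_1-x_0$ to $\R$, and $z=D/\Delta C$ takes values
in $[-1,1]$. Define
\begin{equation}\label{eq:g}
 g(s)=\liminf_{k\to\infty}\frac k2\,\LL^1\bigl(\{r\in[0,1]~:~|z(r)-s|<1/k\}\bigr).
\end{equation}
By Fatou's lemma $\int_\R g\le1$. Therefore, by the Cauchy--Schwarz inequality,
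\[
 I:=\int_{-1/2}^{1/2}\frac{ds}{1+g(s)}\ge\frac12.
\]
Let $h\colon\R\to[-1,1]$ be the $4$-Lipschitz function given by
\begin{equation}\label{eq:h}
 h(s)=-1+\frac2I\int_{-1/2}^s\frac{ds'}{1+g(s')}\quad\text{for }|s|\le\tfrac12,\qquad
 h(s)=\sign s\quad\text{for }|s|\ge\tfrac12.
\end{equation}
Finally, set $\chi=h\circ z$ and
\begin{equation}\label{eq:Xtheta}
 X_\theta(r)=r+(\theta-\tfrac12)D(r)+\chi(r)\phi(\theta).
\end{equation}
For a pair in $G$ this is the $x$-coordinate of a standard curve from $(t_0,x_0)$ to $(t_1,x_1)$.

\begin{proposition}\label{prop:circle}
Let $a>1$ and suppose that $128\sup|c'|\le1-1/a$. Then $X_\theta$ is strictly increasing for every
$\theta\in(0,1)$. Moreover, if $\nu$ is a finite measure on $G$ with absolutely continuous
marginals, then the family $(X_\theta)$ is $a$-concave for $\nu$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:key}
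 |\chi'|\le4\min\{|z'|,|z'|^2\}\qquad\text{a.e.\ in }\R.
\end{equation}
Where $z'=0$ we have $\chi'=0$. Let $r$ be a point where $z'(r)$ exists and is not zero, and let
$\epsilon>0$. For large $k$ the interval of radius $(1-\epsilon)/(k|z'(r)|)$ around $r$ is mapped by
$z$ into $(z(r)-1/k,z(r)+1/k)$. Since $z$ is periodic, \eqref{eq:g} gives
\[
 g(z(r))\ge\frac1{|z'(r)|}.
\]
Outside a null set, $h$ is differentiable and $0\le h'\le4/(1+g)$. On the preimage of this null set
$z'$ vanishes a.e. Thus at almost every point where $z'\ne0$ we get
\[
 |\chi'|=h'(z)|z'|\le\frac{4|z'|}{1+1/|z'|},
\]
and \eqref{eq:key} follows.

Fix $r$ such that $D$ and $\chi$ are differentiable at $r$ and \eqref{eq:key} holds there. We study
\[
 J(\theta)=X_\theta'(r)=1+(\theta-\tfrac12)D'+\chi'\phi(\theta)
\]
as a function of $\theta$, denoting its derivatives by dots. Recall that $z'=D'/\Delta C$. The two
bounds in \eqref{eq:key}, together with \eqref{eq:phibounds}, give respectively
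\begin{equation}\label{eq:Jbounds}
 |\dot J-D'|\le\tfrac12|D'|\qquad\text{and}\qquad|\ddot J|\le16\,|D'|^2\sup|c'|.
\end{equation}
So $J$ is monotone, with $|\dot J|\ge|D'|/2$. Its extreme values are $J(0)=1-D'/2$ and
$J(1)=1+D'/2$, and they lie in $[0,2]$. If $D'\ge0$, then
$J(\theta)\ge J(0)+\theta D'/2\ge\theta$, and if $D'\le0$, then in the same way
$J(\theta)\ge1-\theta$. As $X_\theta$ is Lipschitz, it is therefore nondecreasing for all $\theta$
and bi-Lipschitz for $\theta\in(0,1)$. From \eqref{eq:Jbounds} we also obtain
\[
 J\ddot J\le32\,|D'|^2\sup|c'|\le128\,\dot J^2\sup|c'|\le\Bigl(1-\frac1a\Bigr)\dot J^2,
\]
which means that $J^{1/a}$ is concave on $[0,1]$.

Now regard $\nu$ as a measure in the variable $r$, so that its marginals are $(X_0)_\#\nu$ and
$(X_1)_\#\nu$. Since $X_0$ maps null sets to null sets and $(X_0)_\#\nu\ll\LL^1$, we have
$\nu=\varrho\LL^1$ for some $\varrho$. For $i=0,1$ the image under $X_i$ of $\{X_i'=0\}$ is null,
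so $X_i'>0$ holds $\nu$-a.e. Each $X_\theta$ is injective on $\{X_\theta'>0\}$. By the area formula,
$(X_\theta)_\#\nu$ has a density $\rho_\theta$ for every $\theta\in[0,1]$, and
\[
 \rho_\theta(X_\theta(r))^{-1/a}=\varrho(r)^{-1/a}\,X_\theta'(r)^{1/a}\qquad\text{for $\nu$-a.e.\ }r.
\]
The right-hand side is concave in $\theta$, which proves \eqref{eq:concave}.
\end{proof}

\section{Mass transportation on hexagonal tori}\label{sec:transport}

In the first subsection we select an optimal plan and a geodesic for each of its pairs. In the
second we verify the curvature-dimension condition along these geodesics and discuss covering
spaces.

\subsection{Selection of an optimal geodesic plan}\label{sec:selection}

Assume \eqref{eq:small} for some $N>n$, so that Proposition~\ref{prop:circle} applies with
$a=N-n+1$. Let $\mu_0,\mu_1\ll m$ be probability measures on $X$.

By Kantorovich duality \cite{V2009} there are continuous functions $\Phi,\Psi$ on $X$ with
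$\Phi(q_0)+\Psi(q_1)\le d^2(q_0,q_1)$, such that a plan between $\mu_0$ and $\mu_1$ is optimal
exactly when it is concentrated on the set where equality holds. Consider
\[
 P=\bigl\{(p_0,p_1)\in\R^n\times\R^n~:~\Phi(\pr p_0)+\Psi(\pr p_1)=\tilde d^2(p_0,p_1)\bigr\}.
\]
On $P$ we have $\tilde d(p_0,p_1)=d(\pr p_0,\pr p_1)$. The set $P$ is invariant under the diagonal
action of $\Z^n$, with compact quotient. Hence the secondary cost
\[
 c_2(q_0,q_1)=\min\bigl\{(\Delta x)^2~:~(p_0,p_1)\in P,\ \pr p_0=q_0,\ \pr p_1=q_1\bigr\},
\]
with $\min\emptyset=+\infty$, is lower semicontinuous on $X\times X$. A plan has finite $c_2$-cost
if and only if it is optimal for $d^2$.

Take a plan which minimizes the $c_2$-cost. An optimal plan of finite cost for a lower
semicontinuous cost with values in $[0,+\infty]$ is concentrated on a Borel set which is cyclically
monotone for that cost \cite[Theorem~3.2]{AP2003}. Lift each pair of this set at which $c_2$ is
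finite, in a Borel way, to a pair in $P$ which realizes $c_2$ and has $p_0\in[0,1)^n$. Let
$\sigma^0$ be the lifted plan. By inner regularity it is concentrated on a $\sigma$-compact set of
such lifts. We denote by $\Gamma\subset P$ the union of the $\Z^n$-translates of this set, and by
$\sigma$ the sum of the translates of $\sigma^0$. The marginals of $\sigma$ are the periodic lifts
of $\mu_0$ and $\mu_1$. Since $\Gamma\subset P$ and $d\le\tilde d$, the set $\Gamma$ is cyclically
monotone for $\tilde d^2$.

For $j\in\{0,+,-\}$ and $w\in\R^{n-1}\times\R^{n-1}$, let $\Gamma^j_w$ be the set of pairs in
$\Gamma$ for which $f_j$ is active and
\[
 \bigl((f_j,y)(p_0),(f_j,y)(p_1)\bigr)=w.
\]
We identify $\Gamma^j_w$ with a subset of $\R^2$ by means of the remaining coordinates
$(\xi_j(p_0),\xi_j(p_1))$.

\begin{lemma}\label{lem:monotone}
Each $\Gamma^j_w$ is monotone.
\end{lemma}

\begin{proof}
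Suppose that $(p_0,p_1)$ and $(p_0',p_1')$ in $\Gamma^j_w$ satisfy $\xi_j(p_0)<\xi_j(p_0')$ and
$\xi_j(p_1)>\xi_j(p_1')$. The values of $\Delta\xi_j$ for the crossed pairs $(p_0,p_1')$ and
$(p_0',p_1)$ then lie between its values for the two original pairs. By \eqref{eq:active}, for fixed
$w$ the function $f_j$ is active exactly when $\Delta\xi_j$ belongs to a certain interval. So $f_j$
is active for all four pairs, and all four have the same cost $(\Delta f_j)^2+|\Delta y|^2$.

Adding the two inequalities $\Phi+\Psi\le\tilde d^2$ for the crossed pairs, we see that both are
equalities. Thus the crossed pairs belong to $P$, and the monotonicity for $c_2$ gives
\[
 (x_1-x_0)^2+(x_1'-x_0')^2\le(x_1'-x_0)^2+(x_1-x_0')^2,
\]
that is, $(x_0-x_0')(x_1-x_1')\ge0$. On the level sets of $f_j$, however, $x$ is a strictly monotone
function of $\xi_j$, in a direction which does not depend on the level. Hence
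$(x_0-x_0')(x_1-x_1')<0$, a contradiction.
\end{proof}

We now attach a standard curve $\gamma$ to each pair in $\Gamma$. A choice is needed only in case
(ii) of Definition~\ref{def:standard}. There the pair belongs to a set $G=\Gamma^0_w$ with
$t_0\ne t_1$. This set is monotone by Lemma~\ref{lem:monotone} and invariant under $\Z(1,1)$, and we
take the value of $\chi$ given by \eqref{eq:D}--\eqref{eq:h}.

This choice commutes with the action of $\Z^n$. It is also Borel. Indeed, since $\Gamma$ is
$\sigma$-compact, the strict sublevel sets in $(w,r)$ of the infimum in \eqref{eq:D} are projections
of $\sigma$-compact sets. So $D$ is a Borel function of $(w,r)$, and by \eqref{eq:g} and
\eqref{eq:h} the functions $g$ and $h$ are Borel in $(w,s)$. We write
\[
 e_\theta\colon\Gamma\to\R^n,\qquad e_\theta(p_0,p_1)=\gamma_\theta.
\]
Although the space is highly branching, the selected curves do not meet.

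\begin{lemma}\label{lem:injective}
For every $\theta\in(0,1)$ the map $e_\theta$ is injective on $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that the curves of $(p_0,p_1)$ and $(p_0',p_1')$ are at the same point $q$ at time $\theta$.
Let $\ell,\ell'$ be the values of $\delta$, and $v,v'$ those of $\Delta y$, for the two pairs. By
Lemma~\ref{lem:standard} and the triangle inequality,
\[
 \delta(p_0,p_1')\le\theta\ell+(1-\theta)\ell',\qquad y_1'-y_0=\theta v+(1-\theta)v',
\]
and symmetrically for $(p_0',p_1)$. Consequently
\[
 \tilde d^2(p_0,p_1')+\tilde d^2(p_0',p_1)\le\tilde d^2(p_0,p_1)+\tilde d^2(p_0',p_1')
 -2\theta(1-\theta)\bigl((\ell-\ell')^2+|v-v'|^2\bigr).
\]
Cyclical monotonicity forces $v=v'$ and $\ell=\ell'=\delta(p_0,p_1')$. If $\ell=0$, the two pairs
coincide.

If $\ell>0$, let $f_j$ be active for $(p_0,p_1')$. We have $|f_j(q)-f_j(p_0)|\le\theta\ell$ and
$|f_j(p_1')-f_j(q)|\le(1-\theta)\ell$, so both are equalities and the two increments have the same
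sign. Thus $f_j$ is active for $(p_0,q)$ and for $(q,p_1')$. By Lemma~\ref{lem:standard} it is active
for both original pairs and affine along both curves, with the same slope and the same value at time
$\theta$. Since also $v=v'$, the two pairs belong to the same set $\Gamma^j_w$.

On this set $\xi_j\circ e_\theta$ is injective. For $j=\pm$ it is the function
$(1-\theta)t_0+\theta t_1$ on a monotone set. For $j=0$ it is $X_\theta(r)$, which is strictly
increasing in the parameter $r$ by Proposition~\ref{prop:circle}. Hence the pairs coincide.
\end{proof}

\subsection{Failure of Bochner rigidity}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $N>n$, and let $c\colon\R\to[\frac12,\frac9{16}]$ be a smooth $1$-periodic function
satisfying \eqref{eq:small}. Then the hexagonal torus $(X,d,m)$ satisfies $\CD(0,N)$.

In particular, for every non-integer $N>2$ there is a compact $\CD(0,N)$ space with
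$b_1=\lfloor N\rfloor$ in which no nonempty open set is isometric to an open subset of a normed
space.
\end{theorem}

\begin{proof}
Given $\mu_0,\mu_1\ll m$, let $\Gamma$, $\sigma$ and $e_\theta$ be as in
Section~\ref{sec:selection}. We claim that $(e_\theta)$ is $N$-concave for $\sigma$.

The pairs for which $f_j$ is the only active function form an open set, which is a countable union
of products of bounded open sets. So we can partition $\Gamma$ into countably many bounded Borel
sets $\Gamma_i$, each of one of the following two kinds:
\begin{itemize}
\item[(a)] $\Delta\eta=0$ on $\Gamma_i$ for one of the functions $\eta$ in \eqref{eq:rigid};
\item[(b)] $\Gamma_i\subset U\times V$, where for some $j$ the function $f_j$ is active for all the
pairs in $U\times V$.
\end{itemize}
The restriction $\sigma_i$ of $\sigma$ to $\Gamma_i$ is finite and has absolutely continuous
marginals. We first prove the claim for each $\sigma_i$. All the coordinates used below preserve
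$\LL^n$, so they do not affect the densities.

In case (a) the curves are affine segments in the coordinates $(\eta,u,y)$. We apply
Lemma~\ref{lem:triangular} with $w=\eta(p_0)$ and $b_\theta(w)=w$, a family which is trivially
$1$-concave. On a level set of $\eta$ we have $\tilde d^2=(\Delta u)^2+|\Delta y|^2$. Hence the
conditional measures of $\sigma_i$ are concentrated on cyclically monotone sets in the variables
$(u,y)\in\R^{n-1}$, and their marginals are absolutely continuous by Lemma~\ref{lem:triangular}(i).
By Theorem~\ref{thm:McCann} the $(u,y)$-component of $(e_\theta)$ is $(n-1)$-concave for almost all
of them. So $(e_\theta)$ is $n$-concave for $\sigma_i$.

In case (b) let $b=(f_j,y)\in\R^{n-1}$ and $w=(b(p_0),b(p_1))$. On $U\times V$ we have
$\tilde d^2=|\Delta b|^2$, so $w(\Gamma_i)$ is cyclically monotone. The map $b$ is affine along the
curves. By Theorem~\ref{thm:McCann} the family $b_\theta=(1-\theta)b(p_0)+\theta b(p_1)$ is
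$(n-1)$-concave for $w_\#\sigma_i$ and satisfies the injectivity assumption of
Lemma~\ref{lem:triangular}. Almost every conditional measure of $\sigma_i$ is concentrated on the
monotone set $\Gamma^j_w$ and, by Lemma~\ref{lem:triangular}(i), has absolutely continuous
marginals. For such a measure the last component $(\xi_j\circ e_\theta)$ is $1$-concave if $j=\pm$,
by Theorem~\ref{thm:McCann}. It is $(N-n+1)$-concave if $j=0$, by Proposition~\ref{prop:circle}.
(If $j=0$ and $t_0=t_1$, the component is constant in $\theta$ and there is nothing to prove.) By
Lemma~\ref{lem:triangular}(ii) the family $(e_\theta)$ is $N$-concave for $\sigma_i$.

Let $\rho^i_\theta$ be the density of $(e_\theta)_\#\sigma_i$. Then $(e_\theta)_\#\sigma$ has the
density $\rho_\theta=\sum_i\rho_\theta^i$, which is periodic and has integral one over the unit
cube. For $\theta\in(0,1)$ the Borel sets $e_\theta(\Gamma_i)$ are pairwise disjoint by
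Lemma~\ref{lem:injective}, so
\[
 \rho_\theta(e_\theta)=\rho^i_\theta(e_\theta)\qquad\sigma_i\text{-a.e.}
\]
At the endpoints we have at least $\rho_0\ge\rho_0^i$ and $\rho_1\ge\rho^i_1$. The endpoints occur
only on the right-hand side of \eqref{eq:concave}, so the inequality passes from the $\rho^i$ to
$\rho$. This proves the claim.

Since $\tilde d=d\circ(\pr,\pr)$ on $\Gamma$, the curves $\pr\circ\gamma$ are geodesics of $X$, and
their law under $\sigma^0$ is an optimal geodesic plan from $\mu_0$ to $\mu_1$. Its marginal at time
$\theta$ has the density $\rho_\theta$, viewed as a function on $X$. For $N'\ge N$ the family
$(e_\theta)$ is $N'$-concave, and
\[
 \int_X\rho_\theta^{1-1/N'}\,dm=\int\rho_\theta(e_\theta)^{-1/N'}\,d\sigma^0.
\]
Integrating \eqref{eq:concave} with $\alpha=0$ and $\beta=1$ we obtain $\CD(0,N)$.

For the last statement take $n=\lfloor N\rfloor$ and $c(t)=\frac{17}{32}+\epsilon\sin2\pi t$, with
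$\epsilon>0$ so small that \eqref{eq:small} holds. This function is not constant on any interval,
so by Proposition~\ref{prop:nonflat} every nonempty open set contains points with non-isometric
tangent cones.
\end{proof}

\begin{remark}
The proof gives more than Sturm's condition. Because \eqref{eq:concave} is a pointwise inequality,
it yields the convexity of all the functionals considered by Lott and Villani \cite{LV2009} along
the same geodesic. Moreover, the argument applies to any invariant measure which has a bounded
density with respect to $\sigma$, and to any subinterval of times. So the examples also satisfy the
very strict $\CD(0,N)$ condition of Schultz \cite{S2018}.
\end{remark}

By Proposition~\ref{prop:nonflat} the restriction $N>n$ in Theorem~\ref{thm:main} is sharp for
every non-flat hexagonal torus. Our construction therefore does not decide the remaining case of
the problem.

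\begin{question}\label{q:integer}
Let $N\ge2$ be an integer. Is every compact $\CD(0,N)$ space with $b_1=N$ a flat normed torus?
\end{question}

The proofs of torus rigidity by the splitting theorem start by lifting the curvature bound to a
covering space. Bacher and Sturm \cite{BS2010} showed that this is possible in the absence of
branching. In our argument the length of the circle of the variable $x$ was used in the bound
$\int g\le1$. We finish by showing that this is not an accident of the proof, and that the lifting
is exactly the step which breaks down.

\begin{theorem}\label{thm:cover}
Suppose that $c$ is not constant. Then for every sufficiently large integer $q$ and every subgroup
$\Lambda$ of $\Z\times q\Z\times\Z^{n-2}$, the covering space $\R^n/\Lambda$ of the hexagonal torus
does not satisfy $\CD(0,\infty)$.
\end{theorem}

\begin{proof}
Choose $t_*$ and $\ell\in(0,\frac14)$ so that $c'>0$ on $[t_*,t_*+\ell]$. Then $C$ is strictly
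convex there. By continuity there are $\epsilon\in(0,\ell)$ and $\alpha,\beta>0$ with
$2\alpha<\beta$ such that
\[
 C(t+\ell/2)-C(t)\le\alpha,\qquad C(t+\ell)-C(t)\ge\beta
 \qquad\text{for all }t\in T:=[t_*,t_*+\epsilon].
\]
Fix $R$ so large that $(R+\alpha)^2<R(R+\beta)$, and let $q>2(R+\beta)$. With
$Y=[0,\frac12]^{n-2}$, the sets
\begin{align*}
 A&=T\times[-R,R]\times Y,\\
 Z&=(T+\ell/2)\times[-R-\alpha,R+\alpha]\times Y,\\
 B&=(T+\ell)\times[-R-\beta,R+\beta]\times Y
\end{align*}
project injectively to $\R^n/\Lambda$. Let $\mu_0$ and $\mu_1$ be the uniform probability measures
on the projections of $A$ and $B$.

The map $(t,x,y)\mapsto(t+\ell,(1+\beta/R)x,y)$ sends $\mu_0$ to $\mu_1$. By \eqref{eq:active} it
moves each point of $A$ by the $\tilde d$-distance $\ell$. On the other hand, for $p_0\in A$ and
$p_1\in B$ we have $0<t_1-t_0<\frac12$, so their distance in $\R^n/\Lambda$ is at least $t_1-t_0$.
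The mean of $t_1-t_0$ is $\ell$ for every plan. By Jensen's inequality, every optimal geodesic plan
is thus concentrated on geodesics of length $\ell=t_1-t_0$.

Lift such a geodesic to $\R^n$, starting in $A$. Along the lift $t$ increases at full speed, so $y$
is constant and $f_0$ is active on every subsegment. By \eqref{eq:active} the midpoint lies in $Z$.
Hence the midpoint $\mu_{1/2}$ of any Wasserstein geodesic from $\mu_0$ to $\mu_1$ is concentrated
on the projection of $Z$. If $\CD(0,\infty)$ held, Jensen's inequality would give
\[
 \log\LL^n(Z)\ge-\int\rho_{1/2}\log\rho_{1/2}\,dm\ge\tfrac12\log\LL^n(A)+\tfrac12\log\LL^n(B).
\]
This reads $(R+\alpha)^2\ge R(R+\beta)$, contrary to the choice of $R$.
\end{proof}

\end{document}
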